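\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Duals and patches generate at most fourteen topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Problem 540 of Lawson and Mislove asks which topologies are de Groot duals and
whether repeated dualization terminates. Kov\'ar settled the second question
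by showing that at most four topologies occur. We extend his theorem to
arbitrary sequences of duals and patches $\tau\mapsto\tau\vee\tau^d$: every
space generates at most fourteen topologies, and this bound is attained. Duals
and arbitrary joins generate at most fourteen topologies from a $T_1$ space.
This is also sharp, and finiteness fails if we allow $T_0$ spaces or meets.
Further, we show that the first question has no answer of an intrinsic kind.
Even among countable $T_0$ spaces, the duals cannot be characterized by a
second-order or universal third-order sentence.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Definitions and Notation}

Separation axioms are assumed only where they are stated. We write
$\omega=\{0,1,\dots\}$, $\N=\{1,2,\dots\}$ and $\mathfrak c=|2^\omega|$.
The specialization preorder of a space $(X,\tau)$ is given by
$x\le y\iff x\in\cl\{y\}$. The upper and lower sets generated by $A$ are
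$\up A$ and $\dn A$, and upper sets are also called \emph{saturated}. The
compact saturated sets form a closed base of the \emph{dual} topology
$\tau^d$. The \emph{patch} topology is $\tau^p=\tau\vee\tau^d$. Words in
$d,p$ act from left to right, so that $\tau^{pd}=(\tau^p)^d$, and $e$ is the
empty word. We put $\tau_0=\tau$ and $\tau_{n+1}=\tau_n^d$.

We use the following standard facts freely. The operator $d$ reverses the
specialization preorder. A set $A$ is compact if and only if $\up A$ is
compact. If $\sigma\subseteq\tau$ have the same preorder, then
$\tau^d\subseteq\sigma^d$. The limits of an ultrafilter are the points common
to its closed members, and $A$ is compact if and only if every ultrafilter
containing $A$ has a limit in $A$. By Zorn's lemma, a nonempty compact subset
of a $T_0$ space has a minimal element. Duals, patches and joins of the
resulting topologies commute with passage to the $T_0$ quotient of $(X,\tau)$.
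The finite intersection property is abbreviated to f.i.p.

\section{Introduction}

In Problem 540 of \cite{LM}, Lawson and Mislove raised two questions:
\begin{enumerate}
\item Which topologies are of the form $\tau^d$?
\item Does the sequence $\tau,\tau^d,\tau^{dd},\dots$ always end in a pair of
mutually dual topologies?
\end{enumerate}

For $T_1$ spaces, question (2) is answered by the work of de Groot, Herrlich,
Strecker and Wattel on the compactness operator \cite{GHSW}. After Burdick had
treated certain hyperspaces, Kov\'ar \cite{K1,K2} proved that every space
satisfies
\begin{equation}\label{K1}
\tau_1\subseteq\tau_3,\qquad \tau_2=\tau_4.
\end{equation}
In \cite{K3} he obtained an identity involving a join, again for all spaces:
\begin{equation}\label{K2}
(\tau\vee\tau_2)^d=\tau_1.
\end{equation}
Yokoyama \cite{Y2} recently disproved the corresponding formula
$(\tau\cap\tau_2)^d=\tau_3$ for meets. Concerning question (1), formula
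\eqref{K1} shows that every dual satisfies $\tau_1=\tau_3$. Kov\'ar asked
whether the converse holds, and Yokoyama \cite{Y1} showed that it does not.

Formulas \eqref{K1} and \eqref{K2}, which we use without proof, suggest asking
whether the process stays finite when the topologies already obtained may be
combined. We prove that the largest possible number of topologies generated
from one space is as follows.
\[
\begin{array}{|l|c|c|}
\hline
\text{operations}&T_1\text{ spaces}&\text{all spaces}\\ \hline
d\ \text{(known)}&4&4\\
d\text{ and joins}&14&\text{infinite}\\
d,\text{ joins and meets}&\text{infinite}&\text{infinite}\\ \hline
\end{array}
\]
Our main result is that finiteness survives for \emph{all} spaces if the joins
are patches: $d$ and $p$ generate a monoid of exactly fourteen operators. The
upper bounds are proved in Section 2 and the lower bounds in Section 4. In
Section 3 we turn to question (1). We prove that the existential quantifier
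over topologies in the phrase ``$\sigma=\tau^d$ for some $\tau$'' cannot be
eliminated.

\section{Main Results}

In the next three lemmas $(X,\tau)$ is a $T_0$ space. We put
\[
\pi=\tau^p,\qquad \mu=\tau^{pd},\qquad \kappa=\tau^{pdd}.
\]
These topologies are $T_1$, since $\{x\}=\up x\cap\dn x$ is $\pi$-closed. Hence
the family $\cM$ of all $\pi$-compact sets is a closed base of $\mu$. Members
of $\cM$ need not be $\pi$-closed (Example \ref{ex14}(d)). The first lemma
provides a substitute for this property.

\begin{lemma}\label{limit}
If an ultrafilter $u$ contains a member of $\cM$, then some $\pi$-limit of $u$
belongs to all members of $u\cap\cM$.
\end{lemma}

\begin{proof}
Let $L$ be the set of $\pi$-limits of $u$. Take $C\in u\cap\cM$ and $x\in L$.
For each $\pi$-closed $F\in u$, the set $C\cap F$ is $\tau$-compact. So
$\up(C\cap F)$ is a $\pi$-closed member of $u$ and contains $x$. This means
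that $\dn x\cap F\cap C\ne\varnothing$. By compactness of $C$,
\begin{equation}\label{below}
\dn x\cap L\cap C\ne\varnothing\qquad(x\in L,\ C\in u\cap\cM).
\end{equation}
Fix $C_0\in u\cap\cM$. The set $C_0\cap L$ is nonempty and $\tau$-compact, so
it has a minimal element $m$. Given $C\in u\cap\cM$, two applications of
\eqref{below} yield $c\in C\cap L$ and $c_0\in C_0\cap L$ with
$c_0\le c\le m$. Then $c_0=m$, and hence $m=c\in C$.
\end{proof}

The next lemma shows that $\mu$ and $\kappa$ are related in the manner of the
antispaces of \cite{GHSW}.

\begin{lemma}\label{kappa}
A set $A$ is $\kappa$-closed if and only if $A\cap M\in\cM$ for all $M\in\cM$.
Moreover, $\pi\vee\mu\subseteq\kappa$, and the $\kappa$-compact sets are
exactly the members of $\cM$.
\end{lemma}

\begin{proof}
Let $\cN=\{A:A\cap M\in\cM\text{ for all }M\in\cM\}$. By Lemma \ref{limit},
the intersection of any nonempty subfamily of $\cM$ belongs to $\cM$. Hence
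$\cN$ is the family of closed sets of a topology
$\kappa'\supseteq\pi\vee\mu$. If an ultrafilter $u$ contains $M\in\cM$, the
point given by Lemma \ref{limit} lies in $A\cap M$ for each $A\in u\cap\cN$.
So all members of $\cM$ are $\kappa'$-compact. No other sets are, because
$\pi\subseteq\kappa'$.

To get $\kappa'=\kappa$, we show that $\cN$ is the family of $\mu$-compact
sets. Let $A\in\cN$, and let $\zeta\subseteq\cM$ be a nonempty family such
that $\{A\}\cup\zeta$ has f.i.p. For $M\in\zeta$, the set $A\cap M\in\cM$ is
$\kappa'$-compact, so it meets $\bigcap\zeta$. Thus $A$ is $\mu$-compact.
Conversely, let $A$ be $\mu$-compact and $M\in\cM$. Then $A\cap M$ is
$\mu$-compact. Every $\pi$-closed set has a $\mu$-closed intersection with
$M$, so $A\cap M$ is $\pi$-compact.
\end{proof}

The following proof adapts an argument of Burdick, recorded in
\cite[Lemma 2.1]{K1}.

\begin{lemma}\label{all}
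We have $\tau_n\subseteq\kappa$ for every $n\in\omega$.
\end{lemma}

\begin{proof}
This holds for $n=0,1$. Assume $\tau_n\subseteq\kappa$; we show that
$\tau_{n+2}\subseteq\kappa$. Let the arrows refer to the order of $\tau_n$. By
Lemma \ref{kappa}, it suffices to prove $P\cap M\in\cM$ whenever $M\in\cM$ and
$P=\dn P$ is $\tau_{n+1}$-compact.

Let $u$ be an ultrafilter containing $P\cap M$, and let $x\in P$ be a
$\tau_{n+1}$-limit of $u$. For each $\pi$-closed $F\in u$, the set
$M\cap F\in\cM$ is $\kappa$-compact, hence $\tau_n$-compact. So
$\up(M\cap F)$ is a $\tau_{n+1}$-closed member of $u$ and contains $x$. Thus
every such $F$ meets the $\pi$-compact set $\dn x\cap M$. Therefore $u$ has a
$\pi$-limit in $\dn x\cap M\subseteq P\cap M$.
\end{proof}

\begin{theorem}\label{main}
For every space $(X,\tau)$, the topology $\tau^{pdd}$ contains $\tau^{pd}$ and
all the $\tau_n$. Every topology $\theta$ with
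$\tau^p\subseteq\theta\subseteq\tau^{pdd}$ satisfies $\theta^d=\tau^{pd}$.
\end{theorem}

\begin{proof}
We may assume that $\tau$ is $T_0$. The inclusions are in Lemmas \ref{kappa}
and \ref{all}. By Lemma \ref{kappa}, a topology between $\pi$ and $\kappa$ is
$T_1$ and has $\cM$ as its family of compact sets.
\end{proof}

\begin{corollary}\label{fourteen}
From any topology, duals and patches generate at most fourteen topologies.
They are given by the words
\begin{gather*}
e,\ d,\ dd,\ ddd,\quad p,\ pp,\ pd,\ pdd,\\
dp,\ dpp,\ ddp,\ ddpp,\ dpd,\ dpdd.
\end{gather*}
\end{corollary}

\begin{proof}
Theorem \ref{main} gives $pdp=pddp=pdd$ and $ppd=pddd=pd$, and hence
$ppp=pp$. From \eqref{K1} we get $dddd=dd$ and $dddp=ddp$. By \eqref{K1} and
Theorem \ref{main} applied to $\tau_1$, we have
$\tau^{dp}\subseteq\tau_2\vee\tau_3\subseteq\tau^{dpdd}$, so that $ddpd=dpd$.
These identities show that the list is closed under appending a letter (see
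Table 1).
\end{proof}

\begin{corollary}\label{joins}
From a $T_1$ topology $\tau$, duals and arbitrary nonempty joins generate at
most fourteen topologies. They are $\tau$, $\kappa$, the six topologies
\[
\mu,\quad\tau_1,\quad\tau_2,\quad\tau_3,\quad
\tau_1\vee\tau_2,\quad\tau_2\vee\tau_3,
\]
and the joins of these six with $\tau$.
\end{corollary}

\begin{proof}
All topologies here are $T_1$, so $\tau,\tau_1\subseteq\pi$ gives
$\mu\subseteq\tau_1\cap\tau_2$. Also $\tau_1\subseteq\tau_3$, and $\kappa$
contains all the others. Hence the list is closed under joins.

The duals of $\mu$ and of the $\tau_n$ are in the list. By \eqref{K2} and
$\tau\subseteq\tau\vee\mu\subseteq\tau\vee\tau_2$, the last two topologies
have dual $\tau_1$. Members of the list containing $\pi$ have dual $\mu$. This
leaves $\tau_1\vee\tau_2$ and $\tau_2\vee\tau_3$, whose common dual is
$\tau^{dpd}$. We show that $\tau^{dpd}=\mu$.

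Members of $\cM$ are $\tau^{dp}$-compact because $\tau^{dp}\subseteq\kappa$.
Conversely, let $M$ be $\tau^{dp}$-compact and let $F$ be $\tau$-closed. If
$\zeta$ is a nonempty family of $\tau$-compact sets and $\{M\cap F\}\cup\zeta$
has f.i.p., then the $\tau_1$-closed sets $F\cap K$, $K\in\zeta$, have a
common point in $M$. So $M\cap F$ is $\tau_1$-compact and therefore
$\tau_2$-closed (compare \cite[Lemma 3.4]{K1}). Thus $\pi$ is coarser than
$\tau^{dp}$ on $M$, and $M\in\cM$.
\end{proof}

\section{Classification Notes}

By Corollary \ref{fourteen} and Example \ref{ex14}, the operators $d$ and $p$
generate a monoid with exactly fourteen elements. Its multiplication is
determined by the following table.
\[
\begin{array}{|l|l|l||l|l|l|}
\hline
w&wd&wp&w&wd&wp\\ \hline
e&d&p&pdd&pd&pdd\\
d&dd&dp&dp&dpd&dpp\\
dd&ddd&ddp&dpp&dpd&dpp\\
ddd&dd&ddp&ddp&dpd&ddpp\\
p&pd&pp&ddpp&dpd&ddpp\\
pp&pd&pp&dpd&dpdd&dpdd\\
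pd&pdd&pdd&dpdd&dpd&dpdd\\ \hline
\end{array}
\]
\centerline{\bf Table 1.}
\smallskip

We now consider the range of $d$. First we specify what counts as a
characterization.

\begin{definition}
A \emph{second-order} sentence about a space may quantify over points, subsets
and finitary relations, and may use the predicate ``$U$ is open''. A
\emph{universal third-order} sentence has the form
$\forall\mathcal F_1\dots\forall\mathcal F_k\,\varphi$, where $k\ge0$, the
$\mathcal F_i$ range over families of subsets, and $\varphi$ is second-order
with the extra predicates $U\in\mathcal F_i$. \emph{Existential third-order}
sentences are defined in the same way with $\exists$.
\end{definition}

Compactness is second-order, since it says that every infinite subset has a
complete accumulation point. For $n\ge2$, by \eqref{K1}, the range of $d^n$ is
therefore described by the second-order sentence $\sigma=\sigma^{dd}$. The
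range of $d$ is described, by its definition, by an existential third-order
sentence. We shall prove that no universal one will do.

The proof encodes the following problem in a countable space. A \emph{clause}
is a nonempty finite sequence $h=((x_i,a_i))_{i<n}$ in $2^\omega\times\omega$.
A function $g\colon2^\omega\to\omega$ \emph{satisfies} $h$ if $g(x_i)\ge a_i$
for some $i$. A set of clauses is \emph{satisfiable} if one function satisfies
all its members.

We begin with a forest on $\N$. The \emph{level} $\ell(m)$ is the exponent of
$2$ in $m$. For even $m$ put
\[
C(m)=\{2^{\ell(m)-1}3^m5^k:k\in\omega\}.
\]
These sets are pairwise disjoint. The members of $C(m)$ exceed $m$ and have
level $\ell(m)-1$. Let $D(m)$ be the least set that contains $m$ and includes
$C(k)$ for each of its even members $k$. Call $N\subseteq\N$ \emph{full} if it
contains every even $m$ for which $N\cap C(m)$ is infinite. Call a set
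\emph{small} if it lies in a full set on which $\ell$ is bounded. Finite sets
and finite unions of small sets are small.

\begin{lemma}\label{forest}
Suppose that $N\subseteq\N$ contains all odd numbers and that $\ell$ is
bounded on $N$. Then there is a non-small $A\subseteq N$ of constant level
such that $A\cap D(m)\subseteq\{m\}$ for all $m\in N$.
\end{lemma}

\begin{proof}
Let $G=\N\setminus\bigcup_{m\in N}(D(m)\setminus\{m\})$. If
$k\in G\setminus N$, then $k$ is even and $C(k)\subseteq G$. By induction on
the level, every full set containing $G\cap N$ contains $G$. Since $G$
contains all numbers of sufficiently high level, $G\cap N$ is not small. So
one of its finitely many level sets is not small.
\end{proof}

For a clause $h=((x_i,a_i))_{i<n}$ and $m\in\N$, let
$h|m=((x_i|m,a_i))_{i<n}$, where $x_i|m$ is the initial segment of length $m$.
For $A\subseteq\N$ put
\[
h[A]=\{h|m:m\in A\}\times\{0,1\}.
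\]
The union $Y$ of all the sets $h[\N]$ is countable, and $h[\N]\cap h'[\N]$ is
finite when $h\ne h'$. For $j\in\omega$ let $B(h,j)=h[\ell^{-1}(j)]$. Its
\emph{label} is $(x_i,a_i)$, where $i\equiv j\pmod n$. A point
$y=(h|m,\varepsilon)$ of $B(h,j)$ has \emph{length} $m$, \emph{word} $x_i|m$
and \emph{value} $a_i$. These depend only on $y$. Let $V(y)$ be the union of
the sets $h[D(m)]$ over all $h$ with $y\in h[\{m\}]$. Then $y\in V(y)$, and
only finitely many values occur in $V(y)$. Since all members of $D(m)$ are at
least $m$, for $y$ of length $m$ we have
\begin{equation}\label{cone}
h[\{k\}]\cap V(y)\ne\varnothing\ \Longrightarrow\
y\in h[\{m\}]\text{ and }k\in D(m).
\end{equation}

Fix a set $\cH$ of clauses. The sets $B(h,j)$ with $h\in\cH$ are called
\emph{blocks}. The sets $h[C(m)]$ with $h\in\cH$ are called \emph{sibling
sets}, and the two points of $h[\{m\}]$ are the \emph{parents} of $h[C(m)]$.
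Distinct blocks have finite intersection, and so do distinct sibling sets. An
infinite set $S\subseteq Y$ is a \emph{diagonal} if each value occurs in it
finitely often and all its words are initial segments of a single
$x\in2^\omega$. Given a set $T$ of blocks, an infinite $S\subseteq Y$ is
\emph{$T$-null} if one of the following holds:
\begin{itemize}
\item $S$ is a diagonal;
\item $S$ lies in a member of $T$;
\item $S$ lies in a block and has finite intersection with every sibling set.
\end{itemize}
Infinite subsets of $T$-null sets are $T$-null.

Let $Y^+=Y\cup\{z\}$, where $z$ is a new point. We define a $T_1$ topology
$\rho_T$ on $Y^+$. A set $F$ is closed if it contains both parents of every
sibling set with which it has infinite intersection, and contains $z$ whenever
it has a $T$-null subset. By \eqref{cone}, each $Y^+\setminus V(y)$ is closed.

\begin{lemma}\label{crit}
A set $K\subseteq Y^+$ is $\rho_T$-compact if and only if every infinite
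$S\subseteq K\cap Y$ satisfies one of the following:
\begin{itemize}
\item[(A)] $S$ has infinite intersection with a sibling set that has a parent
in $K$;
\item[(B)] $z\in K$ and $S$ has a $T$-null subset.
\end{itemize}
\end{lemma}

\begin{proof}
Either condition gives $S$ an accumulation point in $K$, which suffices in a
countable $T_1$ space. Suppose that $S$ satisfies neither. Shrinking $S$, we
may assume that it lies in one sibling set or has finite intersection with all
of them. Let $P$ consist of the two parents in the first case and be empty in
the second. Add $z$ to $P$ if $S$ has a $T$-null subset. Then
$P\cap K=\varnothing$, and $S'\cup P$ is closed for each $S'\subseteq S$. So
$S$ is closed and discrete in $K$.
\end{proof}

Add further points to form $X=Y^+\cup\{t_y:y\in Y\}$. Order $X$ so that the
only strict inequalities are
\[
x<t_y\qquad(y\in Y,\ x\in Y^+\setminus V(y)).
\]
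Arrows now refer to this order. Let the closed sets of $\tau_T$ be $X$ and
those lower sets that contain finitely many $t_y$ and have $\rho_T$-closed
intersection with $Y^+$. The specialization order of $\tau_T$ is $\le$. The
space $(Y^+,\rho_T)$ is a closed subspace, and every set of points $t_y$ is
compact. Hence $K$ is $\tau_T$-compact exactly when $K\cap Y^+$ is
$\rho_T$-compact.

Let $\cB$ be the family of upper sets that are $\tau_E$-compact for some
\emph{finite} set $E$ of blocks. By Lemma \ref{crit}, enlarging $E$ preserves
compactness, so $\cB$ is closed under finite unions. It is therefore a closed
base of a topology $\sigma_\cH$ on the countable set $X$. As $\cB$ contains
every $\up x$, this topology is $T_0$ with specialization order $\ge$. For
$K\subseteq X$ put
\[
N_h(K)=\{m:K\cap h[\{m\}]\ne\varnothing\}.
\]

\begin{lemma}\label{small}
Let $K\in\cB$. Then $\ell$ is bounded on $N_h(K)$ for each $h\in\cH$, and
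$N_h(K)$ is small for all but finitely many $h\in\cH$.
\end{lemma}

\begin{proof}
Let $K$ be $\tau_E$-compact, with $E$ finite. An infinite subset of $h[\N]$
whose lengths have distinct levels meets each block at most once and has
finitely many values. So it satisfies neither (A) nor (B), which proves the
first assertion. Now suppose that no $B(h,j)$ belongs to $E$. Then $h[C(m)]$
has no $E$-null subset. If $K\cap h[C(m)]$ is infinite, it must satisfy (A),
and so $m\in N_h(K)$. Thus $N_h(K)$ is full.
\end{proof}

\begin{proposition}\label{reduction}
The topology $\sigma_\cH$ is a dual if and only if $\cH$ is satisfiable.
\end{proposition}

\begin{proof}
\emph{Sufficiency.} Let $g$ satisfy $\cH$, and let $T$ consist of the blocks
whose label $(x,a)$ satisfies $a\le g(x)$. We prove $\tau_T^d=\sigma_\cH$.

Let $K$ be a $\tau_T$-compact upper set. Suppose that it has infinite
intersection with distinct blocks $B(h_k,j_k)\in T$, $k\in\omega$, with labels
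$(x_k,a_k)$. If the $a_k$ are unbounded, there are infinitely many different
$x_k$, because $a_k\le g(x_k)$. If the $j_k$ are bounded, there are infinitely
many different $h_k$. Every infinite subset of a metrizable space contains
infinitely many points with pairwise disjoint neighbourhoods. We apply this to
$2^\omega$ and to the space $\bigsqcup_n(2^\omega\times\omega)^n$ of clauses.
After passing to a subsequence, we obtain numbers $m_k$ such that
\begin{itemize}
\item[(i)] the $j_k$ are distinct, or no clause $h$ satisfies
$h|m_k=h_k|m_k$ for two indices $k$;
\item[(ii)] the $a_k$ are equal, or no $x\in2^\omega$ satisfies
$x|m_k=x_k|m_k$ for two indices $k$.
\end{itemize}
Choose $y_k\in K\cap B(h_k,j_k)$ of length at least $m_k$. By (i), these
points are distinct and no block contains two of them. By (ii), they include
no diagonal. This contradicts Lemma \ref{crit}. So the set $E$ of blocks in
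$T$ having infinite intersection with $K$ is finite. Every $T$-null subset of
$K$ is $E$-null, and hence $K\in\cB$.

Conversely, let $K$ be a $\tau_E$-compact upper set, with $E$ finite. If
$z\notin K$, then $K$ is $\tau_T$-compact by Lemma \ref{crit}. Suppose that
$z\in K$, so that $K$ contains all $t_y$. Labels are periodic in $j$, so for
each $B(h,j)\in E$ we can choose $j'\ge j$ with $B(h,j')\in T$. Let $W$ be the
union of all the resulting blocks $B(h,i)$, $j\le i\le j'$. Given $y\notin K$,
consider the upper set $K'=(K\cup W)\setminus\{y\}$ and an infinite
$S\subseteq K'\cap Y$. We check (A) or (B) for $K'$ and $T$.

If $S\cap W$ is finite, apply Lemma \ref{crit} to $K$, $E$ and $S\setminus W$;
the $E$-null subsets of $S\setminus W$ are $T$-null. Otherwise $S\cap B(h,i)$
is infinite for one of the blocks making up $W$. If this set is not $T$-null,
then $i<j'$ and it has infinite intersection with a sibling set. Both parents
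of that sibling set lie in $B(h,i+1)\subseteq W$, and one of them differs from
$y$. Thus $K'$ is $\tau_T$-compact. Since $y$ was arbitrary, $K$ is
$\tau_T^d$-closed.

\smallskip
\emph{Necessity.} Let $\tau^d=\sigma_\cH$. Then the specialization order of
$\tau$ is $\le$. The family $\cB$ and the family of $\tau$-compact upper sets
are closed bases of the same topology. So every member of one family other
than $X$ lies in a member of the other family other than $X$. Write $S\to z$
if every $\tau$-neighbourhood of $z$ contains all but finitely many points of
$S$. We first observe:
\begin{itemize}
\item[$(*)$] If $K$ is $\tau$-compact, $S\subseteq K\cap Y$ is infinite, and
$S\cap V(y)$ is finite for all $y\in K\cap Y$, then $S\to z$.
\end{itemize}
Indeed, a free ultrafilter containing $S$ contains the closed sets $\dn t_y$
for $y\in K\cap Y$. No point of $K$ other than $z$ belongs to all these sets,
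so the ultrafilter converges to $z$.

If $S$ is a diagonal, then $\up(S\cup\{z\})\in\cB\setminus\{X\}$. So $S$ lies
in a $\tau$-compact set, and $S\to z$ by $(*)$.

Let $h\in\cH$. The set $\up(B(h,0)\cup\{z\})\in\cB$ lies in a $\tau$-compact
upper set $K\ne X$, which in turn lies in a member of $\cB$. By Lemma
\ref{small}, we may apply Lemma \ref{forest} to $N_h(K)$. Let $A_h$ be the
resulting non-small set and put $S_h=K\cap h[A_h]$. By \eqref{cone},
$S_h\cap V(y)$ has at most two points for each $y\in K\cap Y$. Hence
$S_h\to z$. The set $S_h$ lies in one block, whose label $(x_h,a_h)$ is a term
of $h$.

We claim that $\{a_h:x_h=x\}$ is bounded for every $x$. Otherwise choose
$h_k\in\cH$, $k\in\omega$, with $x_{h_k}=x$ and distinct $a_{h_k}$, and put
$S=\bigcup_kS_{h_k}$. An infinite subset of $S$ either has infinite
intersection with some $S_{h_k}$ or is a diagonal. Therefore $S\to z$. Then
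$\up(S\cup\{z\})$ is $\tau$-compact and different from $X$, so it lies in some
$K\in\cB$. But no $N_{h_k}(K)\supseteq A_{h_k}$ is small, contrary to Lemma
\ref{small}. This proves the claim, and
$g(x)=\max(\{0\}\cup\{a_h:x_h=x\})$ satisfies $\cH$.
\end{proof}

Below, \emph{definable} means definable without parameters in the standard
model $\mathfrak A$ of second-order arithmetic. A set $U\subseteq\omega$ is
$\Sigma^2_1$ if
\[
U=\{n:(\exists R\subseteq2^\omega)\ \psi(R,n)\},
\]
where $\psi$ is a formula of second-order arithmetic with an extra predicate
$R$.

\begin{lemma}\label{complete}
For each such $\psi$ there are sets $\cH_n$ of clauses, definable uniformly in
$n$, such that $\cH_n$ is satisfiable if and only if $\exists R\,\psi(R,n)$.
\end{lemma}

\begin{proof}
Code numbers by elements of $2^\omega$. We may assume that all variables range
over $2^\omega$, and that $\psi$ is built by $\neg,\wedge,\exists$ from
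formulas $R(y)$ and formulas not involving $R$. An \emph{instance} is a
subformula with elements of $2^\omega$ substituted for its free variables.

For each instance $\chi$ take an unknown $v(\chi)\in\{0,1\}$. Require that $v$
respect $\neg$ and $\wedge$, give instances without $R$ their actual truth
values, and give $\psi(R,n)$ the value $1$. For each instance
$\chi=\exists y\,\eta(y)$ take further unknowns $b_\chi(i)\in\{0,1\}$ and
$c_\chi(s)\in\omega$, where $i\in\omega$ and $s\in2^\omega$. Require
\begin{gather*}
v(\eta(s))\le v(\chi),\qquad c_\chi(s)=0\Rightarrow v(\eta(s))=v(\chi),\\
c_\chi(s)=i+1\Rightarrow b_\chi(i)\ne s(i).
\end{gather*}
(This is the familiar device for embedding a discrete space of size
$\mathfrak c$ as a closed subspace of $\omega^{\mathfrak c}$.) In any solution
$c_\chi(b_\chi)=0$, so $v(\chi)=\max_sv(\eta(s))$. Hence $v$ is the truth
function for $R=\{s:v(R(s))=1\}$, and $\psi(R,n)$ holds. Conversely, if
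$\psi(R,n)$ holds, we get a solution by taking the true values for $v$ and
choosing $b_\chi$ to be a witness for $\chi$ whenever one exists.

Index the unknowns definably by distinct elements of $2^\omega$, and regard the
restrictions to $\{0,1\}$ as further requirements. Each requirement involves
finitely many unknowns. Let $\cH_n$ consist of the clauses $((x_i,a_i))_{i<k}$
such that every assignment $f$ with $f(x_i)<a_i$ for all $i$ violates a
requirement involving only the $x_i$. Every solution satisfies $\cH_n$.
Conversely, if $g$ satisfies $\cH_n$, no clause $((x_i,g(x_i)+1))_{i<k}$
belongs to $\cH_n$. So any finitely many requirements can be met by some
$f\le g$. Compactness of $\prod_x\{0,\dots,g(x)\}$ gives a solution.
\end{proof}

\begin{theorem}\label{undef}
There is no universal third-order sentence, and in particular no second-order
sentence, that holds in a countable $T_0$ space exactly when its topology is a
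dual.
\end{theorem}

\begin{proof}
Recall the classical example of a $\Sigma^2_1$ set whose complement is not
$\Sigma^2_1$. Let $U$ consist of the G\"odel numbers $n$ of those $\psi$ for
which $\exists R\,\psi(R,n)$. It is $\Sigma^2_1$, since one predicate can code
both $R$ and the satisfaction relation of $(\mathfrak A,R)$, and the latter is
determined by Tarski's conditions. Its complement is not $\Sigma^2_1$, by
diagonalization.

Lemma \ref{complete} and Proposition \ref{reduction} give sets $\cH_n$ such
that $\sigma_{\cH_n}$ is a dual exactly when $n\in U$. Identify $X$
recursively with $\omega$. Clauses and finite sets of blocks are coded by
elements of $2^\omega$. So Lemma \ref{crit} defines the base $\cB$, and hence
the topology $\sigma_{\cH_n}$, in $\mathfrak A$ uniformly in $n$. The set of
$n$ for which a given universal third-order sentence fails in
$(X,\sigma_{\cH_n})$ is therefore $\Sigma^2_1$. It cannot be
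$\omega\setminus U$.
\end{proof}

\begin{corollary}
There is a formula of second-order arithmetic defining a $T_0$ topology on
$\omega$ which, provably in ZFC, is a dual if and only if the continuum
hypothesis holds.
\end{corollary}

\begin{proof}
The continuum hypothesis is equivalent to the existence of a linear order of
$2^\omega$ in which every element has countably many predecessors. Apply Lemma
\ref{complete} and Proposition \ref{reduction} to this statement.
\end{proof}

The spaces $(X,\sigma_\cH)$ have no specialization chain of three points, but
they are not $T_1$. We leave the following open.

\begin{question}
Does Theorem \ref{undef} remain true for countable $T_1$ spaces?
\end{question}

\section{Examples}

Two lemmas will shorten the verifications.

\begin{lemma}\label{sum}
If $(S,\sigma)$ is a summand of a topological sum $(X,\tau)$, then $\tau^w$
induces $\sigma^w$ on $S$ for every word $w$ in $d$ and $p$.
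\end{lemma}

\begin{proof}
Say that a topology $\theta$ on $X$ \emph{splits} if $S$ is both upper and
lower, and $K\cap S$ is compact whenever $K$ is. Clearly $\tau$ splits. If
$\theta$ splits, the compact saturated sets of the subspace $S$ are the traces
of those of $X$. So restriction to $S$ commutes with forming $\theta^d$ and
$\theta^p$. It remains to see that these two topologies split.

Let $K$ be compact in one of them, and let $u$ be an ultrafilter containing
$K\cap S$. If $u$ contains a $\theta$-compact saturated set $C$, then
$C\cap S\in u$ is closed, so any limit of $u$ in $K$ lies in $S$. Otherwise
every point is a $\theta^d$-limit of $u$. This settles the case of $\theta^d$.
In the case of $\theta^p$, the set $K\cap S$ is $\theta$-compact, and a
$\theta$-limit of $u$ in it is a $\theta^p$-limit.
\end{proof}

\begin{lemma}\label{pm}
Let $\theta$ be a topology whose compact sets are exactly its closed sets. Let
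$\le$ be a partial order such that $\up F$ and $\dn F$ are closed whenever $F$
is. Let $\theta^+$ and $\theta^-$ consist of the open upper sets and the open
lower sets. Then $A$ is $\theta^+$-compact if and only if
$\cl_\theta A\subseteq\up A$, and $\theta^-$-compact if and only if
$\cl_\theta A\subseteq\dn A$. In particular, $\theta^+$ and $\theta^-$ are
duals of each other.
\end{lemma}

\begin{proof}
By symmetry we consider only $\theta^+$, whose specialization order is $\le$.
If $\cl_\theta A\subseteq\up A$, then $\up A=\up\cl_\theta A$ is
$\theta$-compact, so $A$ is $\theta^+$-compact. Conversely, let $A$ be
$\theta^+$-compact. An ultrafilter $u$ containing $\up A$ has a
$\theta^+$-limit $x\in\up A$. Then $x\in\dn F$ for every $\theta$-closed
$F\in u$. So the compact set $\up x\subseteq\up A$ meets every such $F$ and
contains a $\theta$-limit of $u$. Thus $\up A$ is $\theta$-compact, hence
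closed.
\end{proof}

\begin{example}\label{ex14}
\emph{The fourteen topologies of Corollary \ref{fourteen} can be distinct.}
By Lemma \ref{sum}, it suffices to separate each pair of words by one of the
following four spaces and to take their sum.

(a) Give the chain $\omega+1$ the topology of all upper sets. The nonempty
closed sets of $\tau_1=\tau_3$ are the $[\alpha,\omega]$, and those of
$\tau_2$ are the $[0,\alpha]$. So $\tau\ne\tau_2$, the topology $\tau^p$ is
discrete, and $\tau^{dp}$ is the compact Hausdorff order topology. This
separates the six groups
\begin{gather*}
\{e\},\quad\{dd\},\quad\{d,ddd\},\quad\{pd\},\quad\{p,pp,pdd\},\\
\{dp,dpp,ddp,ddpp,dpd,dpdd\}.
\end{gather*}

(b) Let $Z=\{\alpha<\omega_2:\operatorname{cf}\alpha\le\omega\}$, as a
subspace of $\omega_2$. Its compact sets are countable, and its countable sets
have compact closure. On $Z\times\{0,1\}$, let $\tau$ be generated by the
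cofinite sets and the sets $U\times\{0,1\}$ with $U$ open. A set is compact
exactly when its projection is. Deleting one point of $K\times\{0,1\}$ does
not change the projection, so $\tau_1$ is cocountable. Then $\tau_2$ is
cofinite and $\tau_3$ is discrete, as in Burdick's example
\cite[Example 4.5]{K1}. This separates $d$ from $ddd$. It also divides the
last group into $\{dp,dpp\}$, $\{dpd\}$ and $\{ddp,ddpp,dpdd\}$.

(c) On $\omega\times\omega$, let the proper closed sets be those contained in
finitely many columns. The compact sets are those with finite columns, and
$\tau_2=\tau$. So $\tau^p=\tau^{dp}=\tau^{ddp}$. The proper closed sets of
this topology are the sets with only finitely many infinite columns, and its
compact sets are finite. Hence $\tau^{pp}=\tau^p$ is not discrete, while
$\tau^{pdd}$ is. This separates $pdd$ from $p,pp$ and $dpdd$ from $ddp,ddpp$.

(d) Let $(X,\theta)$ be the one-point compactification
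$\mathbb Q\cup\{\infty\}$ together with an isolated point $c$. A compact set
has closed intersection with every compact subset of $\mathbb Q$, and it
follows that compact and closed sets coincide. Let $0<c<\infty$ be the only
nontrivial comparabilities, and put $\tau=\theta^+$. By Lemma \ref{pm},
$\tau_2=\tau$ and $\tau^p=\theta^+\vee\theta^-$. The set $X\setminus\{c\}$ is
$\tau^p$-compact. It is not $\tau^p$-closed, because any two
$\theta$-neighbourhoods of $0$ and $\infty$ meet in $\mathbb Q$. This
separates $p$ from $pp$, $dp$ from $dpp$, and $ddp$ from $ddpp$.
\end{example}

\begin{example}
\emph{The fourteen topologies of Corollary \ref{joins} can be distinct.}
Restriction to a subspace commutes with joins. By Lemma \ref{sum}, it suffices
to realize each of the following non-inclusions in a $T_1$ space. In the sum,
the fourteen topologies are then distinguished by which of
$\tau,\mu,\tau_1,\tau_2,\tau_3,\kappa$ they contain.
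\begin{itemize}
\item $\tau\not\subseteq\tau_2\vee\tau_3$. Take the sum of two copies of (c).
Each copy is $\tau$-closed, but proper $(\tau_2\vee\tau_3)$-closed sets have
only finitely many infinite columns.
\item $\mu\not\subseteq\tau$. To a convergent sequence $\N\cup\{z\}$ add a
point $y$ with basic neighbourhoods $\{y\}\cup U$, where $U$ runs through a
free ultrafilter on $\N$. A set is compact exactly when it is finite or
contains $z$. So $\tau_1=\pi=\mu$ is the one-point compactification of the
discrete space $\N\cup\{y\}$, and $y$ is isolated in it.
\item $\tau_1\not\subseteq\tau\vee\tau_2$. Take an infinite cofinite space.
\item $\tau_2\not\subseteq\tau\vee\tau_3$. Take an uncountable cocountable
space.
\item $\tau_3\not\subseteq\tau\vee\tau_1\vee\tau_2$. Take (b), where every
$\tau$-neighbourhood of $(\omega_1\cdot\omega,0)$ is uncountable.
\item $\kappa\not\subseteq\tau\vee\tau_2\vee\tau_3$. Take (c).
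\end{itemize}
\end{example}

\begin{example}
\emph{From a $T_0$ topology, duals and binary joins can generate infinitely
many topologies.}
Let $Z=[0,\omega_\omega]$ with the order topology. A limit ordinal $z\in Z$
has \emph{rank} $r$ if $\operatorname{cf}z=\omega_r$. Using new points, extend
each $z$ to a chain $X_z$ as follows:
\[
\begin{array}{ll}
z_0<z_1<\dots<z&\text{if $z$ has rank }0,\\
z'<z&\text{if $z$ has positive even rank},\\
z<z'&\text{if $z$ has odd rank}.
\end{array}
\]
For other $z$ put $X_z=\{z\}$. Let $X$ be the disjoint union of these chains,
with points of different chains incomparable, and let $q\colon X\to Z$ be the
projection. We define $\theta$ as for the Alexandroff duplicate. New points
are isolated. Basic neighbourhoods of $z$ are $q^{-1}(U)\setminus F$, where
$U\ni z$ is open and $F\not\ni z$ is finite.

This topology is compact Hausdorff. A set $A$ is closed exactly when it
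contains every $z$ such that $q(A)$ accumulates at $z$ or $A\cap X_z$ is
infinite. Hence Lemma \ref{pm} applies. Any two points are separated by a
clopen upper set, so $\theta^+\vee\theta^-=\theta$.

Let $Z_0$ be the set of points of rank $0$, and obtain $\tau$ from $\theta^+$
by making these points isolated. The specialization order is unchanged, so
$\tau_1\subseteq\theta^-$. Conversely, let $F$ be a $\theta$-closed upper set
and $x\notin F$. For each $z\in F\cap Z_0$, add to $F$ a set $\up z_k$ that
misses $x$. The result $F'$ is $\theta$-closed and equals
$\up(F'\setminus Z_0)$. Since $\tau$ and $\theta^+$ agree on $X\setminus Z_0$,
the set $F'$ is $\tau$-compact. Therefore
\[
\tau_1=\theta^-,\qquad\tau_2=\theta^+.
\]

For nonempty $R\subseteq\omega$, obtain $\theta_R$ from $\theta$ by isolating
all points with rank in $R$. Its compact sets are the $\theta$-closed sets
having no $\theta$-accumulation point with rank in $R$. A set of cardinality
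at least $\omega_n$ has an accumulation point of rank $n$, while a smaller set
has none of rank at least $n$. So, for $n=\min R$, the proper closed sets of
$\theta_R^d$ are the $\theta$-closed sets of cardinality less than $\omega_n$.
Denote this topology by $\mu_n$. The $\mu_n$ are distinct, and
$\mu_0=\tau^{pd}$ because $\tau^p=\theta_{\{0\}}$. It remains to prove that
\[
\mu_{n+1}=
\begin{cases}
(\tau_1\vee\mu_n)^{dd}&\text{for even }n,\\
(\tau_2\vee\mu_n)^{dd}&\text{for odd }n.
\end{cases}
\]
Let $\alpha\subseteq\theta$ be the $T_1$ topology in parentheses, and put
$R=\{n+1,n+3,\dots\}$. We show that $\alpha^d=\theta_R$.

Let $A$ be $\alpha$-compact and $z\in\cl_\theta A\setminus A$. If $z$ has rank
less than $n$, then $z\in\cl_\theta(A\cap M)$ for some $\theta$-closed $M$ of
cardinality less than $\omega_n$. This is impossible: $M$ is $\alpha$-closed
and $\alpha$ agrees with $\theta$ on $M$, so $A\cap M$ is $\theta$-compact.
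Moreover, by Lemma \ref{pm}, $z$ is not maximal if $n$ is even and not minimal
if $n$ is odd. So the rank of $z$ lies in $R$, and $A$ is $\theta_R$-closed.

Conversely, all $\theta$-closed sets are $\alpha$-compact. So is
$X\setminus\{z\}$ when $z$ has rank in $R$. Indeed, a free ultrafilter with
$\theta$-limit $z$ contains no proper $\mu_n$-closed set, and thus has $z'$ as
an $\alpha$-limit. Hence $\theta_R\subseteq\alpha^d$.
\end{example}

\begin{example}
\emph{There is a $T_1$ topology for which $\tau,\tau_2,\tau_3$ generate an
infinite lattice.}
The alternation below is modelled on Kuratowski's example for closure,
complement and intersection (see \cite{S}). To each countably infinite
$A\subseteq\mathfrak c$ assign a free ultrafilter $u_A\ni A$ on $\mathfrak c$
and an ordinal $\gamma(A)$ with $\sup A<\gamma(A)<\mathfrak c$. We can make
$\gamma$ injective, since there are $\mathfrak c$ such sets and each is
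bounded. Let $X=\N\times\mathfrak c$. The $n$-th \emph{row} of $F\subseteq X$
is $F_n=\{\xi:(n,\xi)\in F\}$. Put
\[
W(n,\beta)=\{(k,\xi)\in X:k<n,\ \xi\ge\beta\}.
\]
Declare $F$ closed if $W(n,\gamma(A))\subseteq F$ whenever $n$ is odd and
$F_n\in u_A$, or $n$ is even and $F_n\cap A$ is infinite. This defines a $T_1$
topology $\tau$ in which every $W(n,\beta)$ is closed. If a row of a closed
set is infinite, so are all its earlier rows.

We claim that a compact set $K$ has finite odd rows. Suppose that $n$ is odd
and $K_n$ is infinite, and let $\beta<\mathfrak c$. There are $\mathfrak c$
almost disjoint infinite subsets of $K_n$. One of them, say $B$, belongs to no
$u_A$ with $\gamma(A)<\beta$. Then $(\{n\}\times B')\cup W(n,\beta)$ is closed
for all $B'\subseteq B$. Since $K$ has no infinite closed discrete subset, it
meets $W(n,\beta)$. But these closed sets decrease with $\beta$ and have empty
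intersection, a contradiction.

For even $n$ and countably infinite $A$, the set $(\{n\}\times A)\cup\{x\}$ is
compact for every $x\in W(n,\gamma(A))$. So countable subsets of an even row
are $\tau_1$-closed, while proper $\tau_1$-closed sets have finite odd rows.
Taking the dual, we see that all subsets of an odd row are $\tau_2$-closed,
while proper $\tau_2$-closed sets have finite even rows. Taking it again gives
the same for $\tau_3$, with odd and even interchanged.

Now put
\[
\lambda_1=\tau\cap\tau_2,\qquad
\lambda_{n+1}=\tau\cap(\lambda_n\vee\tau_{n+2}),
\]
where $\tau_{n+2}\in\{\tau_2,\tau_3\}$ by \eqref{K1}. We show by induction
that the union of the first $n$ rows of $X$ is $\lambda_n$-closed, and that
every proper $\lambda_n$-closed set is finite in each later row. The case
$n=1$ and the step for the first assertion follow at once from the above. A
proper closed set of $\lambda_n\vee\tau_{n+2}$ lies in the union of proper
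closed sets of these two topologies, so its row $n+2$ is finite. If it is also
$\tau$-closed, all its subsequent rows are finite. This completes the
induction, and the $\lambda_n$ are pairwise distinct.
\end{example}

\end{document}
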